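\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Lens space realization via the three gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Greene's theorem that a knot in a lens space with an integer surgery to the three-sphere is homologous to a Berge knot. In place of the classification of linear changemaker lattices, we study the points of a rank two lattice that lie in a rectangle. Known properties of the Alexander polynomial confine a height function on these points to a short interval, and the three gap theorem converts this restriction into Berge's list.
\end{abstract}

\maketitle

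\section{Introduction}

Which lens spaces can be reached from $S^3$ by one integer surgery, and why is the answer so irregular? Moser \cite{moser} found the lens space surgeries on torus knots, and by the cyclic surgery theorem \cite{cgls} a lens space surgery on any other non-trivial knot has integer slope. Berge \cite{berge} showed that every {\em doubly primitive} knot has such a surgery. These are the curves on a genus two Heegaard surface of $S^3$ that are primitive in both handlebody groups. He also wrote down twelve families of them. The members of these families, and their surgery duals in lens spaces, are the {\em Berge knots}.

The Berge conjecture predicts that there are no other integer lens space surgeries. Greene \cite{greene:lens} proved that the prediction is correct for the lens space and for the homology class of the dual knot. His proof determines which linear lattices are orthogonal complements of changemaker vectors. It sorts their bases into more than thirty families, and then matches these with Berge's families by continued fraction calculations. The purpose of this paper is to reach the same conclusion without that analysis.

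\subsection{Results.}

We say that $K \subset L(p,q)$ has a {\em positive integer surgery to $S^3$} if $L(p,q)$ is the result of $p$-surgery on a knot $K^* \subset S^3$, with $p>0$, and $K$ is the core of the filling. An integer surgery can always be made positive by reversing orientations.

\begin{thm}[{\cite[Theorem 1.2]{greene:lens}}]\label{t: main}
If $K \subset L(p,q)$ has a positive integer surgery to $S^3$, then some Berge knot in $L(p,q)$ is homologous to $K$.
\end{thm}

\noindent The principal consequences drawn in \cite{greene:lens} follow as well.

\begin{cor}[{\cite[Theorem 1.3]{greene:lens}}]\label{c: main}
If $p$-surgery on $K^* \subset S^3$ is a lens space for an integer $p>0$, then some Berge knot in $S^3$ has the same $p$-surgery and the same knot Floer homology as $K^*$. Berge's families contain all doubly primitive knots.
\end{cor}

\noindent Two further results of \cite{greene:lens}, the classification of linear changemaker lattices and the optimal genus bound, are neither used nor reproved here.

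\subsection{Berge's list.}\label{ss: list}

We use the form of the list due to J. Rasmussen \cite[Section 6.2]{jr}, which is also the one used in \cite{greene:lens}. For each pair $(p,k)$ below, $k$ times the core of a Heegaard solid torus of $L(p,-k^2)$ is the homology class of a Berge knot. Here $\delta = \pm 1$, and $d$ is a positive integer.

\medskip

\noindent
\begin{tabular}{lll}
{\bf I} & $p = lk \pm 1$, & $\gcd(k,l)=1$; \\
{\bf II} & $p = lk \pm 1$, & $\gcd(k,l)=2$ and $k,l \geq 4$; \\
{\bf III} & $p \equiv \pm (2k-\delta)d \pmod{k^2}$, & $d \mid k+\delta$ and $(k+\delta)/d$ is odd; \\
{\bf IV} & $p \equiv \pm (k+\delta)d \pmod{k^2}$, & $d \mid 2k-\delta$; \\
{\bf V} & $p \equiv \pm (k+\delta)d \pmod{k^2}$, & $d \mid k+\delta$ and $d$ is odd; \\
{\bf VII} & $k^2+k+1 \equiv 0 \pmod p$; & \\
{\bf VIII} & $k^2-k-1 \equiv 0 \pmod p$; & \\
{\bf IX, X} & $11p = 2k^2+k+1$. &
\end{tabular}

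\medskip

\noindent The last equation forces $k \equiv 2$ or $3 \pmod{11}$, which distinguishes IX from X. We allow $k<0$ in it, and so include Berge's types XI and XII. His type VI is contained in type V.

\subsection{Overview and organization.}

The homology class of $K$ is recorded by integers $0<k,l<p$ with $kl = mp \pm 1$. Section \ref{s: topology} recalls three published facts about $K^*$: a congruence for its Alexander polynomial, the alternation of the coefficients of that polynomial, and a genus bound. They are the only restrictions on $K^*$ that we use.

In Section \ref{s: lattice} we consider the solutions of $kx \equiv ly \pmod p$ in the rectangle $[0,l] \times [0,k]$. There are $m+1$ or $m+2$ of them, and we call the pair $(k,l)$ {\em lean} or {\em full} accordingly. Each solution has a {\em height}, and the heights of the interior solutions are less than $(k+l)/2$ in absolute value. By the three gap theorem, at most three different vectors join consecutive solutions.

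Section \ref{s: comparing} is the heart of the argument. We compute the heights of six particular points. Their sums and differences have the form $ul+vk$ up to a small error, and the height bound forbids $u$ and $v$ from both being positive. It follows that, after possibly replacing $k$ by $p-k$ or $l$ by $p-l$, the solutions are arranged in one of two very regular ways.

Section \ref{s: types} reads off the Berge types. One arrangement gives II and V. The other gives type I or a relation $l = Nk \pm 1$. Here $N=1$ gives VII and VIII, while for $N \geq 2$ an estimate on a shortest vector leaves III, IV, and the single value $m=11$. Section \ref{s: proofs} assembles the proofs. No step requires a computer.

\subsection{Related progress.}

The closest earlier approaches are the arithmetic ones. J. Rasmussen \cite{jr} reduced the problem to a question about the genera of simple knots, which he computed from a function obeying the recursion of Lemma \ref{l: f}. S. Rasmussen \cite{sr} answered that question for $k^2<p$. Tange \cite{tange:list} combined the congruence of Kadokami and Yamada \cite{ky} with the alternation of coefficients. He organized the problem around a relation $Nk^2 \pm k \pm 1 \equiv 0 \pmod p$, which reappears as \eqref{e: quadratic} below, and proved Theorem \ref{t: main} under a stability hypothesis. He also displayed the Alexander polynomial as a periodic pattern in the plane \cite{tange:curve}, and our rectangle is a relative of that picture. The genus bound that we use is Greene's \cite{greene:cabling}. The three gap theorem is classical, and we follow Slater's proof \cite{slater}. Our contribution is the comparison of heights in Section \ref{s: comparing} and the derivation of the list from it in Section \ref{s: types}.

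In other directions, Li, Moriah, and Pinsky \cite{lmp} proved the Berge conjecture for knots of tunnel number one, and Greene, Liang, and Luecke \cite{gll} classified the simple knots with a longitudinal surgery to $S^1 \times S^2$.

\section{Topological preliminaries}\label{s: topology}

Fix $K \subset L(p,q)$ and $K^* \subset S^3$ as above, with $p \geq 2$. We orient $L(p,q)$ as $-p/q$ surgery on the unknot. The class $[K]$ generates $H_1(L(p,q))$.

\begin{defin}
A {\em surgery pair} is a pair of integers $(k,l)$ with $0<k,l<p$ such that the cores of the two Heegaard solid tori, in some order and with some orientations, represent $k[K]$ and $l[K]$.
\end{defin}

If $(k,l)$ is a surgery pair, then so are $(l,k)$ and $(k,p-l)$. The linking number of the two cores and the self-linking number of $K$ both equal $\pm 1/p$, so $kl \equiv \pm 1 \pmod p$. Hence $[K]$ is $\pm k$ times the second core. Since the surgery is positive, the corresponding description of the lens space is $L(p,-k^2)$; see \cite[Section 2]{jr}, where the opposite orientation convention is used. To prove Theorem \ref{t: main}, it therefore suffices to find one surgery pair $(k,l)$ for which $(p,k)$ or $(p,-k)$ is on the list of Subsection \ref{ss: list}. We then say that $K$ has the corresponding type.

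Let $g$ be the genus of $K^*$. Normalize its Alexander polynomial $\Delta(T)$ to be a polynomial with $\Delta(0) \neq 0$ and $\Delta(1)=1$. Its degree is at most $2g$.

\begin{thm}[Kadokami--Yamada \cite{ky}; see also {\cite[Section 1.1]{tange:list}}]\label{t: torsion}
For each surgery pair $(k,l)$ there is an integer $c$ such that
\[ \Delta(T)(1-T^k)(1-T^l) \equiv \pm T^c (1-T)(1-T^{kl}) \pmod{T^p-1}. \]
\end{thm}

\noindent This expresses two computations of Reidemeister torsion \cite{turaev}. For the character sending $[K]$ to a $p$-th root of unity $\zeta \ne 1$, the surgery description gives $\Delta(\zeta)(1-\zeta)^{-2}$, and the Heegaard splitting gives $(1-\zeta^k)^{-1}(1-\zeta^l)^{-1}$. These agree up to a sign and a power of $\zeta$, with sign and exponent independent of $\zeta$. So do $1-\zeta$ and $1-\zeta^{kl}$.

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.2 and Corollary 1.3]{os}}]\label{t: os}
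The non-zero coefficients of $\Delta$ equal $\pm 1$ and alternate in sign, and $\Delta$ determines $\widehat{HFK}(K^*)$.
\end{thm}

\noindent Consequently $\Delta(T)/(1-T) = \sum_{n \in S} T^n$ for a set $S$ of non-negative integers that contains $0$ and every $n \geq 2g$.

\begin{thm}[Greene {\cite[Theorem 1.1]{greene:cabling}}]\label{t: genus}
The number $D := p-(2g-1)$ satisfies $D \geq \sqrt{3p+1}$.
\end{thm}

\noindent This bound holds for every L-space surgery that bounds a sharp four-manifold, and its proof involves no classification. Donaldson's theorem and the correction terms provide integers $\sigma_i \geq 0$ with $\sum \sigma_i^2 = p$, $\sum \sigma_i = p-2g$, and $\sigma_i \leq 1+\sum_{j<i}\sigma_j$. Expanding $(1+\sum \sigma_i)^2$ then gives the bound. The existence of these integers is also the input from which \cite{greene:lens} starts.

We combine the three facts as follows. Write $\chi_I$ for the indicator function of a set $I$.

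\begin{lem}\label{l: f}
Suppose that $p \geq 3$. For $n \in \Z/p\Z$, let $f(n)$ be the least element of $S$ in the class $n$. Then $0 \leq f(n) \leq 2p-D$. For a surgery pair $(k,l)$, with $c$ as in Theorem \ref{t: torsion}, we have
\begin{equation}\label{e: f}
f(n)-f(n-k) = k - p\,\chi_I(n), \qquad f(n)-f(n-l) = l - p\,\chi_J(n),
\end{equation}
where $I = \{c+ly : 0 \leq y<k\}$ and $J = \{c+kx : 0 \leq x<l\}$ in $\Z/p\Z$.
\end{lem}

\begin{proof}
First, $f(n) \leq 2g+p-1 = 2p-D$. By symmetry it remains to prove the first equation in \eqref{e: f}.

Set $F(T) = \Delta(T)(1-T^k)/(1-T)$. By Theorem \ref{t: torsion}, $F$ agrees with $\pm\sum_{y=0}^{k-1} T^{c+ly}$ at each $p$-th root of unity other than $1$. Their difference is thus divisible by $1+T+\cdots+T^{p-1}$, and setting $T=1$ gives $k \equiv \pm k \pmod p$. Since $p \nmid 2k$, the sign is positive, and the two agree at $1$ as well. Hence
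\begin{equation}\label{e: F}
F(T) \equiv \sum_{n \in I} T^n \pmod{T^p-1}.
\end{equation}

The coefficient of $T^n$ in $F$ is $\chi_S(n)-\chi_S(n-k)$. As $2g \leq p$, it vanishes unless $0 \leq n<p+k$, and it can be negative only if $k \leq n<p$. An integer in the second range is congruent mod $p$ to no other integer in the first, so \eqref{e: F} shows that no coefficient is negative. Thus $S+k \subset S$. Clearly $S+p \subset S$ too.

It follows that $f(n-k)+k-f(n)$ is a non-negative multiple of $p$, and these $p$ numbers sum to $kp$. If $n \in I$, then by \eqref{e: F} the class $n$ contains some $s \in S$ with $s-k \notin S$. Since $S+p \subset S$, we get $f(n)-k \notin S$, so the multiple is positive. As $|I|=k$, it equals $p$ on $I$ and $0$ elsewhere.
\end{proof}

If some surgery pair has $k=1$ or $k=2$, then $K$ has type I; in the second case, note that one of $(p \pm 1)/2$ is odd. This covers all $p \leq 7$. {\em Until Section \ref{s: proofs}, we assume that $k,l \geq 3$ for every surgery pair.} Then $p \geq 8$, so Theorem \ref{t: genus} gives
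\begin{equation}\label{e: D}
D \geq 5, \qquad D^2 > 3p, \qquad (D-1)^2 \geq 2p.
\end{equation}

\section{Lattice points in a rectangle}\label{s: lattice}

\subsection{Heights.}

Fix a surgery pair $(k,l)$ and write
\[ kl = mp+\eps, \qquad \eps = \pm 1, \qquad R = k+l-D. \]
Note that $m \geq 1$ and that $m$ is prime to $k$ and $l$. Define
\[ \Gamma = \{(x,y) \in \Z^2 : kx \equiv ly \pmod p\}, \qquad P = \Gamma \cap ([0,l] \times [0,k]). \]
The lattice $\Gamma$ has index $p$ in $\Z^2$, and each coordinate maps it onto $\Z$. Two of its points on a horizontal or vertical line differ by a multiple of $p$. Hence the points of $P$ have distinct abscissas and distinct ordinates, and the only ones on the boundary of the rectangle are $O=(0,0)$ and $V=(l,k)$. We call the others {\em interior points}. The involution $Q \mapsto V-Q$ preserves $P$.

Let $r=|P|-1$. For $Q \in P$, let $i(Q)$ count the points of $P$ with smaller abscissa, and let $j(Q)$ count those with smaller ordinate. We call $(i,j)$ the {\em ranks} of $Q$. Exchanging $k$ and $l$ exchanges $x$ with $y$ and $i$ with $j$.

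\begin{lem}\label{l: height}
At each point of $P$ we have
\begin{equation}\label{e: eta}
\eta := kx-pi = ly-pj.
\end{equation}
The {\em height} $h := \eta-\eta(V)/2$ satisfies $|h| \leq R/2$ at each interior point.
\end{lem}

\begin{proof}
Equation \eqref{e: eta} is clear at $O$ and $V$. For $0<x \leq l$, we have $c+kx \in I$ exactly when $x$ is the abscissa of an interior point. Let $Q=(x,y)$ be interior, and let $n$ be the class of $c+kx \equiv c+ly$. Summing the first equation of \eqref{e: f} gives $f(n)-f(c)=kx-p\,i(Q)$. The second likewise gives $f(n)-f(c)=ly-p\,j(Q)$. This proves \eqref{e: eta}.

Moreover $n \in I$ and $n-k \in J$, so
\[ f(n)-k-l+2p = f(n-k-l) \leq 2p-D. \]
Thus $0 \leq f(n) \leq R$, and the values of $\eta$ at two interior points differ by at most $R$. Apply this to $Q$ and $V-Q$, noting that $\eta(V-Q)=\eta(V)-\eta(Q)$.
\end{proof}

\begin{defin}
The pair $(k,l)$ is {\em lean} if $r=m$, and {\em full} if $r=m+1$.
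\end{defin}

\noindent Since $\eta(V)=kl-rp$, we have $\eta(V)=\eps$ for a lean pair and $\eta(V)=\eps-p$ for a full one.

\begin{lem}\label{l: lean or full}
Every surgery pair is lean or full. If $(k,l)$ is full, then $(k,p-l)$ and $(p-k,l)$ are lean.
\end{lem}

\begin{proof}
Continue the summation in the last proof up to $x=l$. As $c \in I$ and $c+kl \notin I$, we obtain
\begin{align*}
f(c+kl)-f(c) &= (m-r+1)p+\eps, \\
f(c+kl-k)-f(c-k) &= (m-r)p+\eps.
\end{align*}
Both have absolute value at most $2p-D<2p-1$. Hence $m \leq r \leq m+1$.

The lattice of $(k,p-l)$ is the mirror image of $\Gamma$ in the $y$-axis. Write $\tilde m$ and $\tilde r$ for the parameters of that pair. For each $0<y<k$ there is one point $(x,y) \in \Gamma$ with $0<x<p$. Either it is interior for $(k,l)$, or $(p-x,y)$ is interior for $(k,p-l)$, and not both. Thus $r+\tilde r=k+1$, whereas $m+\tilde m=k$. So if $(k,l)$ is full, then $(k,p-l)$ is lean. The same holds for $(p-k,l)$ by symmetry.
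\end{proof}

We will also use the height bound in a rescaled form. On $P$, put $\theta = my-kj$ and $\theta' = mx-li$. From $kl=mp+\eps$ we get
\begin{equation}\label{e: theta}
m\eta = l\theta+\eps j = k\theta'+\eps i.
\end{equation}

\begin{lem}\label{l: theta}
If $k<l$ and $m \geq 2$, then the values of $\theta$ at two interior points differ by less than $2(m-1)$.
\end{lem}

\begin{proof}
We have $mp \geq k^2$, so \eqref{e: D} gives $m(D-1) \geq \sqrt{2m \cdot mp} \geq 2k$. The values of $j$ at two interior points differ by less than $m$. By \eqref{e: theta} and Lemma \ref{l: height}, $l$ times the difference in $\theta$ is less than
\[ mR+m = m(k+l)-m(D-1) \leq (m-2)k+ml \leq 2(m-1)l. \qedhere \]
\end{proof}

\subsection{Three gaps.}

List the points of $P$ by increasing ordinate. If $Q^+$ comes directly after $Q$, we call $Q^+-Q$ a {\em step}, with {\em tail} $Q$ and {\em head} $Q^+$. Every point except $V$ is a tail, and every point except $O$ is a head. The next lemma is a form of the three gap theorem \cite{slater}.

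\begin{lem}\label{l: three gaps}
There is a basis $A,C$ of $\Gamma$ such that each step equals $A$, $A+C$, or $C$, and the first and last steps equal $A$. From left to right, the tails of the $A$-steps come first, then those of the $(A+C)$-steps, and then those of the $C$-steps. For the heads, the three groups come in the opposite order.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of points of $\Gamma$ in the strip $0 \leq x \leq l$. They have distinct ordinates, and $P$ is a run of consecutive points of $\Sigma$. Among the points of $\Gamma$ with $y>0$, let $A$ be the lowest with $0 \leq x \leq l$, and let $C$ be the lowest with $-l \leq x<0$. Then $x(A)-x(C)>l$. Otherwise $y(A) \ne y(C)$, and one of $A-C$ and $C-A$ would contradict the choice of $A$ or $C$. So for $Q \in \Sigma$, at most one of $Q+A$ and $Q+C$ lies in $\Sigma$.

Let $Q+E$ be the successor of $Q$ in $\Sigma$, and suppose that $E \ne A,C$. If $x(E) \geq 0$, then $y(E)>y(A)$, so $Q+A \notin \Sigma$. Hence $-l \leq x(E-A)<0$, and so $y(E-A) \geq y(C)$. If $x(E)<0$, then in the same way $Q+C \notin \Sigma$ and $y(E-C) \geq y(A)$. In both cases $y(E) \geq y(A)+y(C)$. Therefore $Q+A$ lies to the right of the strip and $Q+C$ to its left. This puts $Q+A+C$ in $\Sigma$, so $E=A+C$.

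Thus the step from $Q$ is $A$, $A+C$, or $C$ according as
\[ x(Q) \leq l-x(A), \qquad l-x(A)<x(Q)<-x(C), \qquad \text{or} \qquad -x(C) \leq x(Q). \]
The abscissa of the head is then at least $x(A)$, strictly between $l+x(C)$ and $x(A)$, or at most $l+x(C)$, respectively. The first step is $A$, and so is the last by the involution. Finally, the span of $A$ and $C$ contains $\Sigma$. It therefore contains $(0,p)$ and a point with $x=1$, and these generate $\Gamma$.
\end{proof}

By \eqref{e: eta}, the function $i-j$ on $P$ is the restriction of the homomorphism
\[ z : \Gamma \to \Z, \qquad z(x,y) = (kx-ly)/p. \]

\begin{defin}
The pair $(k,l)$ is {\em linear} if $j$, or equivalently $i=j+z$, extends to a homomorphism $\Gamma \to \Z$.
\end{defin}

\noindent This condition is symmetric in $k$ and $l$. Any two of $A$, $A+C$, and $C$ form a basis, and $j$ increases by one along each step. Hence {\em a pair with at most two distinct steps is linear}.

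\medskip

\noindent {\em Example.} For $18$-surgery on the $(-2,3,7)$ pretzel knot, $g=5$ and $D=9$. The pair $(5,7)$ has $m=2$ and interior points $(5,1)$ and $(2,4)$, so it is full. The pair $(5,11)$ has $m=3$ and interior points $(8,2)$ and $(3,3)$, so it is lean. Its steps are $(8,2)$, $(-5,1)$, $(8,2)$, so it is linear. For both pairs the interior heights are exactly $\pm R/2$.

\section{Comparing heights}\label{s: comparing}

\subsection{Six points.}

Suppose that $r \geq 2$. Then $A$ is the lowest interior point. Let $A'$ be the leftmost interior point, and put
\[ \alpha=y(A), \qquad \alpha'=x(A'). \]
If $A=A'$, then the leftmost head belongs to an $A$-step, so every step equals $A$ by Lemma \ref{l: three gaps}.

Suppose now that $A \ne A'$. Let $X$ be the point of $P$ that directly precedes $A'$ in order of ordinate, and let $X'$ be the one that directly precedes $A$ in order of abscissa. Both are interior. Put
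\[ B=A'-X, \qquad B'=A-X', \qquad \beta=y(B), \qquad \beta'=x(B'), \qquad W=A+A'. \]
Then $\beta,\beta'>0$, while $x(B)<0$ and $y(B')<0$.

\begin{lem}\label{l: six}
Suppose that $A \ne A'$. Then $\gcd(\alpha,\beta)=\gcd(\alpha',\beta')=1$, the point $W$ is interior or equals $V$, and
\begin{gather*}
\eta(A)=\alpha l-p, \qquad \eta(A')=\alpha'k-p, \qquad \eta(W)=\alpha l+\alpha'k-2p, \\
\eta(X)=\alpha'k-\beta l, \qquad \eta(X')=\alpha l-\beta'k.
\end{gather*}
Furthermore, one of the following holds:
\begin{enumerate}
\item there are exactly two distinct steps, $A$ and $B$, and $X+X'=V$; or
\item there are three distinct steps, and some interior point $U$ has $\eta(U)=p-\beta l-\beta'k$.
\end{enumerate}
\end{lem}

\begin{proof}
The steps $A$ and $B$ are distinct, so they form a basis of $\Gamma$, and their ordinates are coprime. The same argument for the pair $(l,k)$ applies to $A'$ and $B'$. The interior point $V-A$ is the tail of an $A$-step, and $A'$ does not lie to its right. So $A'$ is the tail of an $A$-step too, with head $W$. The five values of $\eta$ now follow from \eqref{e: eta}.

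Suppose that $A$ and $B$ are the only steps. The rightmost tail of an $A$-step is $V-A$. The leftmost tail of a $B$-step is $X$, since $A'$ is the leftmost head. So $X$ directly follows $V-A$ in order of abscissa. Applying the involution gives $V-X=X'$.

Suppose that all three steps occur. The leftmost head $A'$ then belongs to a $C$-step, so $B=C$. The leftmost head of an $A$-step is $A$, so $X'$ is the head of an $(A+B)$-step. Its tail $U$ is not $O$, so it is interior, and $\eta(U)=\eta(X')-(\alpha+\beta)l+p$.
\end{proof}

Call $(u,v) \in \Z^2$ {\em short} if $ul+vk<k+l$. A short vector cannot have two positive entries. Consequently:
\begin{equation}\label{e: pinch}
\text{if $(u,v)$, $(-u,v_1)$, $(u_1,-v)$ are short and $u_1,v_1>0$, then $uv=0$.}
\end{equation}
Indeed, the last two vectors give $u,v \geq 0$. Lemma \ref{l: height} supplies short vectors: since $R+2<k+l$, the vector $(u,v)$ is short whenever $ul+vk$ is within $2$ of $\pm h(Q) \pm h(Q')$ for interior points $Q$ and $Q'$.

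\subsection{Lean pairs.}

\begin{prop}\label{p: lean}
If $(k,l)$ is lean and not linear, then either
\begin{enumerate}
\item $l>p/2$, and the pair $(k,p-l)$ has no interior point with $y=1$; or
\item $k>p/2$, and the pair $(p-k,l)$ has no interior point with $x=1$.
\end{enumerate}
\end{prop}

\begin{proof}
There are three distinct steps, so $A \neq A'$ and Lemma \ref{l: six}(2) holds. Here $h=\eta-\eps/2$. With $u=\alpha-\beta$ and $v=\alpha'-\beta'$, we find
\begin{align*}
h(X)+h(X') &= ul+vk-\eps, \\
-h(U)-h(A) &= -ul+\beta'k+\eps, \\
-h(U)-h(A') &= \beta l-vk+\eps.
\end{align*}
So $uv=0$ by \eqref{e: pinch}.

If $u=0$, then $\alpha=\beta=1$ by coprimality. The vector $A-B$ is then horizontal, with length strictly between $0$ and $2l$. Hence $A-B=(p,0)$ and $l>p/2$. Also $x(B)=x(A)-p<-(p-l)$, so $\Gamma$ has no point $(x,1)$ with $-(p-l)<x<0$. Reflecting in the $y$-axis gives (1). If $v=0$, the same argument with $A'$ and $B'$ gives (2).
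\end{proof}

\subsection{Full pairs.}

\begin{prop}\label{p: full}
Suppose that $(k,l)$ is full, that $\alpha,\alpha' \geq 2$, and that $A \ne A'$. Then the sequence of steps is $A,B,\dots,B,A$, and
\begin{align}
p &= \alpha l+\alpha'k-\eps, \label{e: p1} \\
p &= (\beta-\alpha)l+(\beta'-\alpha')k+\eps. \label{e: p2}
\end{align}
\end{prop}

\begin{proof}
Here $\eta(V)=\eps-p$ and $h=\eta+(p-\eps)/2$. By Lemma \ref{l: six}, $W=V$ implies \eqref{e: p1}, and $X+X'=V$ implies \eqref{e: p2}. The identities
\begin{align*}
h(A)+h(X) &= (\alpha-\beta)l+\alpha'k-\eps, \\
h(A')+h(X') &= \alpha l+(\alpha'-\beta')k-\eps
\end{align*}
show that $\alpha \leq \beta$ and $\alpha' \leq \beta'$. Since $\alpha,\alpha' \geq 2$, coprimality makes both inequalities strict. It also shows that
\[ u=2\alpha-\beta \qquad \text{and} \qquad v=2\alpha'-\beta' \]
are non-zero. We rule out three possibilities.

\smallskip

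\noindent (I) {\em There are three distinct steps, and $W$ is interior.} Then
\[ -h(U)-h(W) = (\beta-\alpha)l+(\beta'-\alpha')k+\eps, \]
which gives a short vector with positive entries.

\smallskip

\noindent (II) {\em There are three distinct steps, and $W=V$.} By \eqref{e: p1},
\begin{align*}
h(X)+h(X') &= ul+vk-2\eps, \\
-h(U)-h(A) &= -ul+(\beta'-\alpha')k+2\eps, \\
-h(U)-h(A') &= (\beta-\alpha)l-vk+2\eps,
\end{align*}
contrary to \eqref{e: pinch}.

\smallskip

\noindent (III) {\em There are two distinct steps, and $W$ is interior.} By \eqref{e: p2},
\begin{align*}
h(A)+h(A') &= ul+vk-2\eps, \\
h(A')-h(W) &= -ul+(\beta'-\alpha')k+\eps, \\
h(A)-h(W) &= (\beta-\alpha)l-vk+\eps,
\end{align*}
again contrary to \eqref{e: pinch}.

\smallskip

So $A$ and $B$ are the only steps and $W=V$, which gives \eqref{e: p1} and \eqref{e: p2}. The rightmost tail of an $A$-step is $V-A=A'$. Hence $O$ and $A'$ are the only such tails, and all steps but the first and last equal $B$.
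\end{proof}

\section{Reading off the Berge types}\label{s: types}

\subsection{Types II and V}

\begin{prop}\label{p: full types}
If $(k,l)$ is full and $\alpha,\alpha' \geq 2$, then $K$ has type II or V.
\end{prop}

\begin{proof}
We have $k \ne l$, since otherwise $(1,1)$ is an interior point. By symmetry we may assume that $k<l$.

Suppose that $m=1$. The only interior point is fixed by the involution, so it equals $V/2$. Since $V/\gcd(k,l)$ lies in $P$, we get $\gcd(k,l)=2$. Thus $p=lk-\eps$ has type II.

Suppose that $m \geq 2$. There are $m$ interior points, joined by $m-1$ steps. If $A=A'$, then $k=(m+1)\alpha$, and $\theta$ changes by $m\alpha-k=-\alpha \leq -2$ along each step. This contradicts Lemma \ref{l: theta}. So Proposition \ref{p: full} applies, and $k=2\alpha+(m-1)\beta$. Along each of the $m-1$ steps $B$, the function $\theta$ changes by
\[ \delta := m\beta-k = \beta-2\alpha \ne 0. \]
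Lemma \ref{l: theta} gives $\delta=\pm1$. Thus $\beta$ is odd and $m\beta=k+\delta$. Comparing \eqref{e: p1} with \eqref{e: p2} gives $\delta l \equiv -2\eps \pmod k$. Therefore
\[ mp = kl-\eps \equiv -\eps(k+\delta)^2 = -\eps m\beta(k+\delta) \pmod{k^2}. \]
Cancelling $m$ gives type V with $d=\beta$.
\end{proof}

\subsection{A shortest vector.}

The next lemma will be applied to the ranks of the interior points of a lean, linear pair.

\begin{lem}\label{l: shortest}
Let $m$ be odd, and let $L \subset \Z^2$ be a lattice of index $m$ containing no point $(0,n)$ with $0<n<m$. Suppose that $(a,b)$ minimizes the larger coordinate among the points of $L$ in the open square $(0,m)^2$, with $a>b$ and $a \geq 3$. Then $L$ has a point $(i,j)$ in this square such that $w := 2(i-j)-m$ satisfies the following.
\begin{enumerate}
\item If $a=3$, then $w \geq 1$ and $m \leq 3w+8$.
\item If $a \geq 4$, then $w \geq 3$ and $m \leq 2w+9$. Moreover, $m=2w+9$ only if $(a,b)=(4,1)$.
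\end{enumerate}
\end{lem}

\begin{proof}
By minimality, $(a,b)$ is primitive in $L$. So there is a point $(-u,v) \in L$ with $av+bu=m$, and we can arrange that $0<u \leq a$. The point $(a-u,b+v) \in L$ has second coordinate $(m+b(a-u))/a$, which lies strictly between $0$ and $m$. Hence $u<a$, and this point lies in the square. Minimality gives $b+v \geq a$. Thus
\[ 1 \leq u \leq a-1, \qquad v \geq a-b. \]
Take $(i,j)=(m-u,v)$, which lies in $L$ and in the square. Then
\[ w = m-2u-2v = (a-2)v+(b-2)u. \]
So $w \geq a-2$ if $b \geq 2$, and $w \geq (a-1)(a-3)$ if $b=1$. As $w$ is odd, the lower bounds follow.

If $a=3$, then $m-3w=(6-2b)u \leq 8$. If $a \geq 4$, consider $m-2w=(4-b)u-(a-4)v$. This is at most $0$ for $b \geq 4$. For $b \leq 3$ it is at most
\[ (4-b)(a-1)-(a-4)(a-b) = 12-3b-(a-4)^2. \qedhere \]
\end{proof}

\subsection{The remaining types.}

\begin{prop}\label{p: lean types}
If $(k,l)$ is lean and linear, then $K$ has type I, III, IV, VII, VIII, IX, or X.
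\end{prop}

\begin{proof}
Regard $j$, $i=j+z$, $\theta$, and $\theta'$ as homomorphisms on $\Gamma$. Since $j(V)=m$ and $y(V)=k$ are coprime, $V$ is primitive in $\Gamma$. In particular $\gcd(k,l)=1$, and by symmetry we may assume that $k<l$. If $m=1$, then $p=lk-\eps$ has type I. Assume from now on that $m \geq 2$.

\smallskip

\noindent (a) {\em The relation $l=Nk \pm 1$.}

\noindent As $V$ is primitive and $\Gamma$ has index $p$, the map $z$ is onto $\Z$ with kernel $\Z V$. Both $\theta$ and $\theta'$ vanish at $V$, so
\[ \theta=\delta z, \qquad \theta'=\nu z \]
for some integers $\delta$ and $\nu$. At the interior points, $\delta z \equiv -kj \pmod m$ with $j=1,\dots,m-1$. Hence $\delta \ne 0$, and $z$ takes $m-1$ distinct non-zero values there. The involution negates these values. So $m$ is odd, and two of the values differ by at least $m-1$. Lemma \ref{l: theta} now gives $\delta=\pm1$.

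From \eqref{e: theta} we get $l\delta-k\nu=\eps$. Put $N=\delta\nu$ and $e=\delta\eps$. Then $N \geq 1$ and
\begin{equation}\label{e: quadratic}
l=Nk+e, \qquad mp=Nk^2+ek-\eps.
\end{equation}
If $N=1$, then $(p,ek)$ has type VII when $\eps=-1$, and $(p,-ek)$ has type VIII when $\eps=1$. Assume from now on that $N \geq 2$.

\smallskip

\noindent (b) {\em An interior point with ranks $(2,1)$ or $(1,2)$.}

\noindent Suppose that there is such a point, and let $d$ be its ordinate. Then $md=kj+\delta(i-j)$. By \eqref{e: quadratic},
\[ mp \equiv \eps(\delta k-1) \equiv \eps(k+\delta)(2k-\delta) \pmod{k^2}. \]
For ranks $(2,1)$ we have $md=k+\delta$, so $p \equiv \eps(2k-\delta)d \pmod{k^2}$. As $m$ is odd, this is type III. For ranks $(1,2)$ we have $md=2k-\delta$, so $p \equiv \eps(k+\delta)d \pmod{k^2}$. This is type IV. Assume from now on that there is no such point.

\smallskip

\noindent (c) {\em The lattice of ranks.}

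\noindent The ranks of every interior point lie in
\[ L=\{(i,j) \in \Z^2 : kj+\delta(i-j) \equiv 0 \pmod m\}. \]
This lattice has index $m$, and $j$ determines $i$ mod $m$ on it. Each $0<j<m$ occurs at an interior point, where $0<i<m$ and $i \neq j$. So the points of $L$ in $(0,m)^2$ are exactly the ranks of the interior points, and $L$ contains none of $(n,0)$, $(0,n)$, $(n,n)$ for $0<n<m$.

Choose an interior point that minimizes $a=\max(i,j)$, and let $b=\min(i,j)$ there. Then $a>b$ and $a \geq 3$. Multiplying $\delta z \equiv -kj$ by $\nu z \equiv -li \pmod m$ shows that
\begin{equation}\label{e: divides}
m \mid N(a-b)^2-\eps ab.
\end{equation}
Apply Lemma \ref{l: shortest} to $L$ or to its reflection in the diagonal. We obtain an interior point with $2|z|=m+w$, where $w$ is as in that lemma.

\smallskip

\noindent (d) {\em The inequality $m-Nw>\sqrt{2Nm}$.}

\noindent At the point just found, \eqref{e: theta} gives
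\[ 2mh = 2l\delta z+\eps(2j-m) = 2k\nu z+\eps(2i-m). \]
Hence, by Lemma \ref{l: height},
\[ m(k+l-D) > (m+w)\max(l,Nk)-m. \]
If $e=1$, this yields $k(m-Nw)>m(D-1)$. By \eqref{e: D} and \eqref{e: quadratic}, we have $m(D-1)^2 \geq 2mp \geq 2Nk^2$. If $e=-1$, it yields $k(m-Nw)>mD$. In this case $mD^2>3(Nk^2-k-1) \geq 2Nk^2$, because $N \geq 2$ and $k \geq 3$. The inequality follows in both cases.

\smallskip

\noindent (e) {\em The value $m=11$.}

\noindent Suppose that $N \geq 3$. By (d), $s=m-3w$ is positive and $s^2>6m \geq 6s+18$, so $s \geq 9$. But both cases of Lemma \ref{l: shortest} give $s \leq 8$. Hence $N=2$.

Now $t=m-2w$ is odd and positive, and $t^2>4m=4t+8w$. If $a \geq 4$, then $w \geq 3$, so $t \geq 9$. Lemma \ref{l: shortest} then gives $(a,b)=(4,1)$ and $m=2w+9 \geq 15$. By \eqref{e: divides}, the odd number $m$ divides $14$ or $22$, which is impossible.

So $a=3$. From $w \geq 1$ we get $t \geq 7$ and $m \geq 9$. By \eqref{e: divides}, $m$ divides $8-3\eps$ or $2-6\eps$, according as $b=1$ or $b=2$. This forces $m=11$ and $\eps=-1$. Equation \eqref{e: quadratic} becomes $11p=2(ek)^2+ek+1$, so $(p,ek)$ has type IX or X.
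\end{proof}

\section{Proofs of the main results}\label{s: proofs}

\begin{proof}[Proof of Theorem \ref{t: main}]
By Section \ref{s: topology}, we may assume that all surgery pairs have entries at least $3$, and we must show that $K$ has one of the listed types. Choose a surgery pair with $k,l<p/2$. If it is lean, then it is linear by Proposition \ref{p: lean}, and Proposition \ref{p: lean types} applies.

Otherwise it is full, and $(k,p-l)$ and $(p-k,l)$ are lean, by Lemma \ref{l: lean or full}. If either of these is linear, then Proposition \ref{p: lean types} applies to it. Suppose that neither is. Since $k<p/2$, Proposition \ref{p: lean} for $(k,p-l)$ shows that $(k,l)$ has no interior point with $y=1$. Since $l<p/2$, the same proposition for $(p-k,l)$ shows that $(k,l)$ has none with $x=1$. Thus $\alpha,\alpha' \geq 2$, and Proposition \ref{p: full types} completes the proof.
\end{proof}

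\begin{proof}[Proof of Corollary \ref{c: main}]
If $p \leq 2$, then $K^*$ is the unknot by Theorem \ref{t: genus}, so let $p \geq 3$. By Theorem \ref{t: main}, the dual knot $K$ is homologous to a Berge knot $K_0$, which is dual to $p$-surgery on a Berge knot $K_0^* \subset S^3$. The knots $K$ and $K_0$ have the same surgery pairs. Equation \eqref{e: f} determines $f$ up to an additive constant and a translation of its argument, and $\min f=0$. So it determines the set of values of $f$. Adding the non-negative multiples of $p$ to these values recovers $S$. Hence $K^*$ and $K_0^*$ have the same Alexander polynomial, and by Theorem \ref{t: os} the same knot Floer homology.

The last assertion follows as in \cite{greene:lens}. Let $K^*$ be doubly primitive, mirrored if necessary so that its surface slope $p$ is positive. The dual of a doubly primitive knot is simple \cite[Theorem 2]{berge}, and a simple knot is determined by its homology class. So $K$ and $K_0$ are isotopic. Then $K^*$ and $K_0^*$ have the same oriented exterior, and they are isotopic by \cite{gl}.
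\end{proof}

\end{document}
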